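\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\BC}{\mathbb{C}}\newcommand{\BN}{\mathbb{N}}\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}\newcommand{\BR}{\mathbb{R}}\newcommand{\BP}{\mathbb{P}}
\newcommand{\CA}{\mathcal{A}}\newcommand{\DD}{\mathcal{D}}\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}\newcommand{\CH}{\mathcal{H}}\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}\newcommand{\CV}{\mathcal{V}}
\newcommand{\br}{\mathbf{r}}\newcommand{\bd}{\mathbf{d}}\newcommand{\bx}{\mathbf{x}}
\newcommand{\sC}{\mathsf{C}}\newcommand{\sE}{\mathsf{E}}\newcommand{\sF}{\mathsf{F}}
\newcommand{\sX}{\mathsf{X}}\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\ev}{ev}\DeclareMathOperator{\ch}{ch}
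\DeclareMathOperator{\lv}{lv}\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Parabolic Affine Laumon Spaces and Colliding Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the integrals of the Chern polynomial of the tangent bundle over affine Laumon spaces of every parabolic type $(r_1,\dots,r_n)$. Up to an explicit product, their generating function is the value of a non-stationary elliptic Calogero-Moser eigenfunction on the locus where the particles collide in clusters of sizes $r_1,\dots,r_n$. Type $(1,\dots,1)$ is a theorem of Negu\c t, and type $(N)$ gives the Nekrasov function with adjoint matter and no surface operator. We extend the formula to arbitrary tautological insertions, and we prove a $K$--theoretic analogue.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Affine Laumon spaces are smooth algebraic models for the moduli of $U(N)$--instantons on $\BC^2$ with a surface operator along a coordinate axis. A surface operator has a type, namely a composition $\br=(r_1,\dots,r_n)$ of $N$ into positive parts, and for each type there are spaces $\CM_{\br,\bd}$ indexed by $\bd\in\BN^n$. The partition function of gauge theory with adjoint matter of mass $m$ is:
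\begin{equation}\label{eqn:z}
Z_\br=\sum_{\bd\in\BN^n}\bx^\bd\int_{\CM_{\br,\bd}}c(T\CM_{\br,\bd},m)
\end{equation}
Here $\bx^\bd=x_1^{d_1}\cdots x_n^{d_n}$, and $c(T,m)$ is the product of $m+w$ over the Chern roots $w$ of $T$. The integrals are equivariant, with parameters $a_1,\dots,a_N$ for the framing and $1,p$ for the plane. Throughout the paper, $a_1,\dots,a_N,p,m$ are generic.

We need variables $y_1,\dots,y_N$, $z_1,\dots,z_n$ and $Q$. Extend all indices by:
$$
r_{i+n}=r_i,\qquad a_{s+N}=a_s+p,\qquad y_{s+N}=Qy_s,\qquad z_{i+n}=Qz_i
$$
and put $x_i=z_{i+1}/z_i$, so that $Q=x_1\cdots x_n$. With $D_s=y_s\partial_{y_s}$ and $v(\xi)=\xi/(1-\xi)^2$, the non-stationary elliptic Calogero-Moser hamiltonian is:
\begin{equation}\label{eqn:cal}
\CH_m=\frac12\sum_{s=1}^ND_s^2+pQ\partial_Q-m(m+1)\sum_{s=1}^N\sum_{t>s}v\left(\frac{y_t}{y_s}\right)
\end{equation}
It has a unique eigenfunction $Y(a)$ equal to $y^a=y_1^{a_1}\cdots y_N^{a_N}$ times a power series in $y_2/y_1,\dots,y_{N+1}/y_N$ with constant term 1. The eigenvalue is $\frac12\sum_{s=1}^N a_s^2$. Settling a conjecture of Braverman, Negu\c t (\cite{N}) proved that for the full type one has:
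\begin{equation}\label{eqn:negut}
Z_{(1,\dots,1)}=\frac{Y(a)}{y^a\,\delta^{m+1}},\qquad\text{where } z_s=y_s\text{ and }\delta=\prod_{s=1}^N\prod_{t>s}\left(1-\frac{y_t}{y_s}\right)
\end{equation}
(we have changed coordinates and reversed the cyclic order of the indices). Another derivation is due to Nekrasov (\cite{Nek}).

For any other type, $Z_\br$ has too few variables for $\CH_m$ to act on it. We will show that the same $N$--particle hamiltonian computes it nonetheless. Let $N_i=r_1+\dots+r_i$, and call $I_i=\{N_{i-1}+1,\dots,N_i\}$ the $i$--th \textbf{cluster}. Write $s\prec t$ if $1\le s<t\le N$ lie in the same cluster, and let $S_\br=S_{r_1}\times\dots\times S_{r_n}$. Define:
\begin{align}
c_\br(a)&=\prod_{i=1}^n\prod_{j=1}^{r_i}\frac{\Gamma(-jm)}{\Gamma(-m)}\cdot\prod_{s\prec t}\frac{\Gamma(a_s-a_t)}{\Gamma(a_s-a_t-m)}\label{eqn:c}\\
Y_\br&=\prod_{s\prec t}\left(\sqrt{\frac{y_s}{y_t}}-\sqrt{\frac{y_t}{y_s}}\right)^m\cdot\sum_{w\in S_\br}c_\br(wa)\,Y(wa)\label{eqn:yr}
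\end{align}
The sum in \eqref{eqn:yr} is again an eigenfunction of $\CH_m$. Let $|_\br$ denote the \textbf{collision} $y_s=z_i$ for $s\in I_i$, and let $z^a=y^a|_\br$. The \textbf{degree} of a monomial in $y,Q$ is its image under $|_\br$. Thus $Y_\br$ is a formal sum of homogeneous components of degrees $z^a\bx^\bd$.

\begin{theorem}\label{thm:main}
Let $\br$ be any composition. Every homogeneous component of $Y_\br$ converges for positive $y$ such that $y_s>y_t$ whenever $s\prec t$, and extends to an $S_\br$--invariant real analytic function of $y\in\BR_{>0}^N$. We have:
\begin{equation}\label{eqn:main}
Z_\br=\frac{Y_\br|_\br}{z^a\,\delta_\br^{m+1}},\qquad\text{where}\qquad\delta_\br=\prod_{i=1}^n\prod_{j>i}\left(1-x_i\cdots x_{j-1}\right)^{r_j}
\end{equation}
\end{theorem}

For $\br=(1,\dots,1)$ this is \eqref{eqn:negut}, which our proof does not use. For $\br=(N)$, it expresses the $U(N)$ Nekrasov function with adjoint matter as the value of a symmetric eigenfunction at the point where all the particles coincide.

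The same function computes the pairing of the Chern polynomial with all tautological classes. Let $\varphi$ be a rational polynomial in the classes $\ch_j(\CV_i)$ of Subsection \ref{sub:laumon}, and let $Z_\br(\varphi)$ be the series \eqref{eqn:z} with $\varphi$ inserted in the integrals. Give $\ch_j(\CV_i)$ \textbf{level} $j+1$, and let levels add under products. A \textbf{cluster operator} is an element of the $\BQ[m,p^{\pm1},Q]$--algebra generated by the $S_\br$--invariant polynomials in $a$, the $S_\br$--invariant Laurent polynomials in $y$, and the commuting trigonometric Calogero-Moser (Sekiguchi) operators of the individual clusters.

\begin{theorem}\label{thm:desc}
For any $\br$ and any $\varphi$ of level $\le\ell$, we have:
\begin{equation}\label{eqn:desc}
Z_\br(\varphi)=\frac{(\DD_\varphi Y_\br)|_\br}{z^a\,\delta_\br^{m+1}},\qquad\DD_\varphi=\sum_{\bd\in\BN^n}\DD_{\varphi,\bd}
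\end{equation}
where $\DD_{\varphi,\bd}$ is a cluster operator of degree $\bx^\bd$ and order at most $2\ell$.
\end{theorem}

The operator $\DD_\varphi$ has finite order and is polynomial in $a$, so $Y_\br$ accounts for all poles in $a$ of all the series $Z_\br(\varphi)$. We construct $\DD_\varphi$ by a recursion, and do not give a closed formula for it. All our identities are formal in $x_1,\dots,x_n$.

In $K$--theory, the series \eqref{eqn:z} deforms to a generating function of $\chi_y$--genera. For the full type this is Shiraishi's non-stationary Ruijsenaars function (\cite{S}, see \cite{BFS} for $Q=0$). Theorem \ref{thm:k} shows that the series of every other type is obtained from it by placing each cluster on a geometric progression. Difference equations for the full type are a separate question, which we do not address (see \cite{LNS}, and \cite{DK}, \cite{L} for recent work on the Toda and stationary limits).

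Partition functions of general type were written as fixed point sums by Wyllard (\cite{W}) and Kanno-Tachikawa (\cite{KT}), and the underlying spaces were related to $W$--algebras there and in \cite{CDM}, \cite{N2}. We know of two precedents for a collision formula. When $Q=0$ and $\br=(N-1,1)$, formula \eqref{eqn:main} is the restriction of a Jack polynomial or Heckman-Opdam function to a line, found in \cite{KMS} and \cite{OS}. When $\br=(2)$, it is what Liouville theory predicts for the fusion of a degenerate field with the puncture of a torus (compare \cite{AT}, \cite{FLNO}).

The proof realizes $Y(a)$ as the trace of the substitution:
$$
\psi(u_1,u_2,\dots)\mapsto\psi(y_1,\dots,y_N,Qu_1,Qu_2,\dots)
$$
on a space of trigonometric eigenfunctions in infinitely many variables. We perform the substitution one cluster at a time. When a cluster collides, the Carlsson-Okounkov formula (\cite{CO}) factors the matrix coefficients of the corresponding step, and the product of these around the circle is the contribution of a fixed point of $\CM_{\br,\bd}$. The idea of viewing affine Laumon series as periodic Macdonald series in infinitely many variables comes from \cite{LNS}, and a trace formula at a special value of $p$ appears in \cite{FOS}. Moving operators around a trace is a technique which we take from \cite{EK} and \cite{CO}.

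\section{Parabolic affine Laumon spaces and Harish-Chandra series}

\subsection{}\label{sub:laumon}
Let $\Sigma=\BP^1\times\{0\}\subset\BP^1\times\BP^1$. The space $\CM_{\br,\bd}$ parametrizes flags:
$$
\CF_0\supset\CF_1\supset\dots\supset\CF_n=\CF_0(-\Sigma)
$$
of torsion free sheaves with $c_2(\CF_i)=d_i$, which are identified along the two lines at infinity with the flag $\CO(-\Sigma)^{N_i}\oplus\CO^{N-N_i}$. It is a smooth chainsaw quiver variety (\cite{FR}, \cite{KT}). Our torus has tangent weights $1$ along $\Sigma$ and $p$ across $\Sigma$ at the origin, and weights $-a_1,\dots,-a_N$ on the framing. Let $\CV_i$ be the dual of the $i$--th tautological bundle, which has rank $d_i$. We write $q^w$ for the character of weight $w$, and $*$ for duality.

We recall the fixed point data (\cite[\S2.4.2]{KT}, with the tautological characters dualized and the cyclic order reversed). Fixed points are indexed by \textbf{patterns} $(\nu^0,\dots,\nu^n)$, where $\nu^i=(\nu^i_s)_{s>N_i}$ are finitely supported sequences in $\BN=\{0,1,\dots\}$ such that:
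\begin{equation}\label{eqn:pattern}
\nu^{i-1}_s\le\nu^i_s\quad(s>N_i),\qquad\nu^n_{s+N}=\nu^0_s\quad(s>0)
\end{equation}
The degree is given by $d_i=|\nu^i|:=\sum_s\nu^i_s$. The characters of $\CV_i$ and of the tangent space are:
\begin{align}
V_i&=\sum_{s>N_i}q^{a_s}\,\frac{q^{\nu^i_s}-1}{q-1}\label{eqn:v}\\
T&=\sum_{i=1}^n\Big[(q-1)V_i(V_i-V_{i-1})^*+W_iV_{i-1}^*+qV_iW_i^*\Big],\qquad W_i=\sum_{s\in I_i}q^{a_s}\label{eqn:tangent}
\end{align}
For a virtual character without zero weights, put:
$$
\sE\Big[\sum n_wq^w\Big]=\prod w^{n_w},\qquad\sC[A]=\sE[(q^m-1)A]
$$
By localization, $Z_\br(\varphi)$ is the sum of $\bx^\bd\,\varphi\,\sC[T]$ over all patterns.

\subsection{}\label{sub:hc}
Let $X=(X_1,\dots,X_l)$ and $y=(y_1,\dots,y_l)$ be independent variables for the rest of this Section, and let $\Delta(y)=\prod_{s<t}(1-y_t/y_s)$. The \textbf{Harish-Chandra series} $f_X(y)$ is the unique power series in the ratios $y_{s+1}/y_s$ with constant term 1 such that:
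\begin{equation}\label{eqn:hc}
\left[\sum_s\left(X_sD_s+\frac{D_s^2}2\right)-m(m+1)\sum_{s<t}v\left(\frac{y_t}{y_s}\right)\right]\Delta^{-m}f_X=0
\end{equation}
In solving for its coefficients, one only divides by expressions:
\begin{equation}\label{eqn:denominators}
\sum_sb_s(X_{s+1}-X_s)+\text{integer},\qquad0\ne b\in\BN^{l-1}
\end{equation}
The series is unchanged when a constant is added to all $X_s$, and at $y_l=0$ it becomes the series in $l-1$ variables. For $\nu\in\BZ^l$, put:
$$
P_\nu(y|X)=y^\nu f_{X+\nu}(y)
$$
These series are unitriangular with respect to monomials, so expansions in them exist and are unique. Let $c(X)$ be the function \eqref{eqn:c} for a single cluster of size $l$. The functional equation of $\Gamma$ gives:
\begin{equation}\label{eqn:ratio}
\frac{c(X+\nu)}{c(X)}=\sC\big[\sigma(X+\nu)-\sigma(X)\big],\qquad\sigma(X)=\frac q{q-1}\sum_{s<t}q^{X_t-X_s}
\end{equation}
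Let $\CE(X)$ be the space of finite linear combinations of the $P_\nu(y|X)$. The following linear map on $\CE(X)$ is an algebraic substitute for collision at the point $z$:
\begin{equation}\label{eqn:ev}
\ev P_\nu(y|X)=z^{|\nu|}\frac{c(X)}{c(X+\nu)}
\end{equation}

\subsection{}
The next three Propositions will be proved in Section \ref{sec:branching}. We write $1_J$ for the indicator vector of a set $J$.

\begin{proposition}\label{prop:pieri}
The elementary symmetric polynomials satisfy:
\begin{equation}\label{eqn:pieri}
e_j(y)\,P_0(y|X)=\sum_{|J|=j}\left(\prod_{s\in J,\,t\notin J}\frac{X_s-X_t-m}{X_s-X_t}\right)\frac{c(X+1_J)}{c(X)}\,P_{1_J}(y|X)
\end{equation}
The space $\CE(X)$ is a module over symmetric Laurent polynomials $g$, and we have $\ev(g\psi)=g(z,\dots,z)\ev(\psi)$ for all $\psi\in\CE(X)$.
\end{proposition}

Now split the variables as $y=(y_1,\dots,y_r)$ and $u=(u_{r+1},\dots,u_l)$, and split $X=(X_{\le r},X_{>r})$ accordingly. For $\e=(\e_{r+1},\dots,\e_l)\in\BN^{l-r}$ and $X'=X_{>r}+\e$, let:
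\begin{align}
\tau(X,X')&=\sum_{t>r}(q+q^2+\dots+q^{\e_t})\left(\sum_{s<t}q^{X_t-X_s}+\sum_{r<s\le t}q^{X'_s-X'_t}\right)\label{eqn:tau}\\
&=\frac q{q-1}\,\sX'(\sX-\sX')^*-\sigma(X)+\sigma(X_{\le r})+\sigma(X')\label{eqn:tau 2}
\end{align}
where $\sX=\sum q^{X_s}$ and $\sX'=\sum q^{X'_s}$. The two lines agree because each equals $\frac q{q-1}$ times:
$$
\sum_{t>r}\sum_{s<t}(q^{X'_t}-q^{X_t})q^{-X_s}+\sum_{r<s\le t}q^{X'_s}(q^{-X_t}-q^{-X'_t})
$$

\begin{proposition}\label{prop:branch}
There is an expansion:
\begin{equation}\label{eqn:branch}
f_X(y,u)=\sum_{\e\in\BN^{l-r}}b_\e(y)\,P_\e(u|X_{>r}),\qquad b_\e\in\CE(X_{\le r})
\end{equation}
with $b_\e$ homogeneous of degree $-|\e|$ in $y$. Moreover:
\begin{multline}\label{eqn:collide}
\prod_{t>r}\left(1-\frac{u_t}z\right)^{-1-(r+1)m}\sum_\e\ev(b_\e)\,P_\e(u|X_{>r})\\=\sum_\e z^{-|\e|}\,\sC\big[\tau(X,X_{>r}+\e)\big]\,P_\e(u|X_{>r})
\end{multline}
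\end{proposition}

The last Proposition is only needed for Theorem \ref{thm:desc}. Put $D_J=\prod_{s\in J}D_s$. For a function $A(y)$, consider the differential operator:
\begin{equation}\label{eqn:sek}
S[A]=\sum_{J\cap J'=\varnothing}\frac{(-m)^{|J|}}{\prod_{s\in J\cup J'}(\zeta+X_s)}\cdot\frac{D_J(A\Delta)}\Delta\cdot D_{J'}=\sum_{j\ge0}S_j[A]\,\zeta^{-j}
\end{equation}

\begin{proposition}\label{prop:sek}
The operator $S[1]$ multiplies $P_\nu(y|X)$ by $\prod_s\frac{\zeta+X_s+\nu_s}{\zeta+X_s}$.
\end{proposition}

These identities are compatible with setting the last variable to zero. Hence they also hold in infinitely many variables, with $r$ finite and with $\nu,\e,J,J'$ finitely supported. We may also specialize $X_s$ to $a_s+\text{integer}$. Indeed, the differences $a_{s+1}-a_s$ for $1\le s\le N$ are independent, so no denominator in \eqref{eqn:denominators}, \eqref{eqn:ev}, \eqref{eqn:pieri} or \eqref{eqn:collide} vanishes.

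\section{Traces and the Main Theorem}

\subsection{}\label{sub:trace}
For $0\le i\le n$, let $\sF_i$ be the space of infinite linear combinations of the series:
$$
P_\nu=P_\nu\big((u_s)_{s>N_i}\,\big|\,(a_s)_{s>N_i}\big)
$$
where $\nu=(\nu_s)_{s>N_i}$ is finitely supported and has non-negative entries. These combinations are power series in $u_{N_i+1}$ and the ratios $u_{s+1}/u_s$. We write $O(\nu',\nu)$ for the coefficient of $P_{\nu'}$ in $OP_\nu$. An operator $O$ on $\sF_i$ is \textbf{increasing of degree $e$} if $O(\nu',\nu)=0$ unless $\nu'\ge\nu$ entrywise and $|\nu'|=|\nu|+e$. By \eqref{eqn:pieri}, multiplication by a homogeneous symmetric function is increasing.

Let $B_i$ be the substitution $u_s=y_s$ for $s\in I_i$, applied to $\sF_{i-1}$. By \eqref{eqn:branch} with $X=a+\nu$, it is given by a matrix from $\sF_{i-1}$ to $\sF_i$ with entries in $\CE_i:=\CE(a_{I_i})$. The entry $B_i(\nu',\nu)$ has degree $z_i^{|\nu|-|\nu'|}$, and it vanishes unless $\nu'_s\ge\nu_s$ for all $s>N_i$.

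Let $\Theta:\sF_n\to\sF_0[[Q]]$ be the substitution $u_{s+N}\mapsto Qu_s$. Since $a_{s+N}=a_s+p$ and $f_X$ is translation invariant, it sends $P_\nu$ to $Q^{|\nu|}P_{(\nu_{s+N})_{s>0}}$. The composition:
$$
B=\Theta B_n\cdots B_1:\quad\psi(u_1,u_2,\dots)\mapsto\psi(y_1,\dots,y_N,Qu_1,Qu_2,\dots)
$$
does not depend on $\br$. Given increasing operators $O_i$ on $\sF_i$, consider:
\begin{equation}\label{eqn:trace}
\Tr(\Theta\,O_nB_n\cdots O_1B_1O_0)
\end{equation}
This is a sum over closed chains of indices, and it is finite in every degree. Indeed, the degree determines $|\nu|$ for each index in the chain. Entries increase along the chain until $\Theta$ shifts them, so the initial index satisfies $\nu_s\ge\nu_{s+N}$. It is therefore supported in $s\le N|\nu|$, and all other indices are supported in $s\le N|\nu|+N$.

It follows that $\Tr(OB)=\Tr(BO)$ for increasing $O$. It also follows that every homogeneous component of \eqref{eqn:trace} lies in:
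$$
\CE=\CE_1\otimes\dots\otimes\CE_n[Q]
$$
We define $\ev$ on $\CE$ by using \eqref{eqn:ev} with $z=z_i$ on the $i$--th factor, and apply it to series one component at a time. Put:
$$
\Psi=\Tr B
$$
Computing with $\br=(1,\dots,1)$, we see that $\Psi$ is a power series in $y_2/y_1,\dots,y_{N+1}/y_N$ with constant term 1.

\begin{proposition}\label{prop:insert}
If each $O_i$ is multiplication by a symmetric function $g_i$, then \eqref{eqn:trace} equals $\Psi\cdot\prod_{i=0}^ng_i(y_{N_i+1},y_{N_i+2},\dots)$.
\end{proposition}

\begin{proof}
For a symmetric function $g$ we have $B\,g(u)=g(y_1,\dots,y_N,Qu)\,B$. Using this and cyclicity $M$ times, we obtain:
$$
\Tr(g(u)B)=\Tr\big(g(y_1,\dots,y_{MN},Q^Mu)\,B\big)\equiv g(y_1,y_2,\dots)\,\Psi\mod Q^M
$$
Hence $\Tr(gB)=g(y_1,y_2,\dots)\Psi$. In general, the operator in \eqref{eqn:trace} is equal to $\prod_ig_i(y_{N_i+1},\dots,y_N,Qu)\cdot B$, and we apply the case just proved.
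\end{proof}

\begin{proposition}\label{prop:eigen}
We have $Y(a)=y^a\,\delta^{-m}\,\Psi$.
\end{proposition}

\begin{proof}
Let $L$ be the operator in \eqref{eqn:hc} with $X=(a_s)_{s>0}$, in the variables $u$. Let $L_N$ be the analogous operator with $X=(a_1,\dots,a_N)$, in the variables $y_1,\dots,y_N$. Then:
\begin{equation}\label{eqn:energy}
L(\Delta^{-m}P_\nu)=E_\nu\,\Delta^{-m}P_\nu,\qquad E_\nu=\sum_s\left(a_s\nu_s+\frac{\nu_s^2}2\right)
\end{equation}
Under the substitution $B$, the function $\Delta^{-m}$ becomes $g\cdot\Delta(u)^{-m}$, and the operator $L$ becomes $L_N+L+p\sum_tu_t\partial_{u_t}-m(m+1)U$, where:
$$
g=\Delta(y_1,\dots,y_N)^{-m}\prod_{s\le N}\prod_{t>0}\left(1-\frac{Qu_t}{y_s}\right)^{-m},\qquad U=\sum_{s\le N}\sum_{t>0}v\left(\frac{Qu_t}{y_s}\right)
$$
Substitute into \eqref{eqn:energy} and take the coefficient of $\Delta(u)^{-m}P_\nu$. The two occurrences of $E_\nu$ cancel, which leaves:
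$$
(L_N+p|\nu|)\cdot(gB)(\nu,\nu)=m(m+1)\cdot(UgB)(\nu,\nu)
$$
The entry $(gB)(\nu,\nu)$ is homogeneous of degree $|\nu|$ in $Q$. Summing over $\nu$ gives:
$$
(L_N+pQ\partial_Q)\Tr(gB)=m(m+1)\Tr(UgB)
$$
Both $g$ and $U$ are symmetric in $u$. By Proposition \ref{prop:insert}, we have $\Tr(gB)=\delta^{-m}\Psi$ and $\Tr(UgB)=\sum_{s\le N<t}v(y_t/y_s)\cdot\delta^{-m}\Psi$. Thus $y^a\delta^{-m}\Psi$ satisfies the equation which defines $Y(a)$.
\end{proof}

\subsection{}
We now identify the collided trace with the localization sum. Formula \eqref{eqn:v} allows us to regard a polynomial $\varphi_i$ in the classes $\ch_j(\CV_i)$ as a diagonal operator on $\sF_i$. Consider also the following multiplication operators, in which the $z_i$ are scalars:
$$
G_i=\prod_{t>N_i}\left(1-\frac{u_t}{z_i}\right)^{-1-(r_i+1)m}
$$

\begin{proposition}\label{prop:geom}
We have $Z_\br(\varphi_1\cdots\varphi_n)=\ev\Tr(\Theta\,\varphi_nG_nB_n\cdots\varphi_1G_1B_1)$.
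\end{proposition}

\begin{proof}
Put $X^i=(a_s+\nu^i_s)_{s>N_i}$. By \eqref{eqn:ev} and \eqref{eqn:collide}, the $(\nu^i,\nu^{i-1})$ entry of $G_i\ev(B_i)$ is:
$$
z_i^{|\nu^{i-1}|-|\nu^i|}\cdot\frac{c(a_{I_i})}{c(X^{i-1}_{I_i})}\cdot\sC\big[\tau(X^{i-1},X^i)\big]
$$
if the inequalities in \eqref{eqn:pattern} hold, and 0 otherwise. So the right-hand side is a sum over patterns. By \eqref{eqn:ratio}, a pattern contributes $\bx^\bd\varphi_1\cdots\varphi_n\sC[\Lambda]$, where:
$$
\Lambda=\sum_{i=1}^n\Big[\tau(X^{i-1},X^i)-\sigma(X^{i-1}_{I_i})+\sigma(a_{I_i})\Big]
$$
It remains to prove that $\Lambda=T$. Choose $l>N$ such that the pattern is supported in $s\le l-N$. By \eqref{eqn:tau}, we may truncate all $X^i$ to $s\le l$. Then $\sX^i=U_i+(q-1)V_i$, where $U_i=\sum_{N_i<s\le l}q^{a_s}$. Write $\equiv$ for equality up to terms which do not depend on the pattern. Formula \eqref{eqn:tau 2} telescopes to:
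\begin{align*}
\Lambda&\equiv\sum_{i=1}^n\Big[qV_iW_i^*+\big(U_i+(q-1)V_i\big)(V_i-V_{i-1})^*\Big]+\sigma(X^n)-\sigma(X^0)\\
&=T+U_nV_n^*-U_0V_0^*+\sigma(X^n)-\sigma(X^0)
\end{align*}
where we used $U_{i-1}=U_i+W_i$. Let $W'=\sum_{l-N<s\le l}q^{a_s}$. Since $U_n=q^p(U_0-W')$ and $V_n=q^pV_0$, we have $U_nV_n^*-U_0V_0^*=-W'V_0^*$. The sequence $X^n$ is obtained from $X^0$ by deleting the last $N$ entries and adding $p$ to the others. Hence:
$$
\sigma(X^n)-\sigma(X^0)\equiv-\frac q{q-1}\,W'\big((q-1)V_0\big)^*=W'V_0^*
$$
Thus $\Lambda\equiv T$. Both sides vanish for the zero pattern, so they are equal.
\end{proof}

\subsection{}
To compare $\ev$ with actual collision, we use the hypergeometric function of Heckman and Opdam. For one cluster of size $r$, let $\rho_s=\frac{r+1}2-s$ and $\Phi_X=y^{X+m\rho}f_X(y)$. For generic $X$ and $m$, this series converges when $y_1>\dots>y_r>0$. The function:
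\begin{equation}\label{eqn:ho}
F_X=\sum_{w\in S_r}c(wX)\,\Phi_{wX}
\end{equation}
extends to a symmetric real analytic function on $\BR^r_{>0}$, and $F_X(z,\dots,z)=z^{X_1+\dots+X_r}$ (\cite{HO}, \cite{O}, with multiplicity $-m$). For several clusters, we let $\rho$ be the concatenation of these vectors, and $\Phi_X$, $F_X$ the products of these functions. Define a $Q$--linear map on $\CE$ by:
$$
\Sym\left(\prod_{i=1}^nP_{\nu_{I_i}}(y_{I_i}|a_{I_i})\right)=\frac{c_\br(a)}{c_\br(a+\nu)}\,F_{a+\nu},\qquad\nu\in\BZ^N
$$
Comparing with \eqref{eqn:ev}, we find that:
\begin{equation}\label{eqn:sym ev}
\Sym(\psi)|_\br=z^a\ev(\psi)
\end{equation}
Let $\delta'=\delta/\prod_{s\prec t}(1-y_t/y_s)$. Its homogeneous components are $S_\br$--invariant Laurent polynomials.

\begin{proposition}\label{prop:sym}
The map $\Sym$ commutes with multiplication by $S_\br$--invariant Laurent polynomials, and $Y_\br=\Sym\big((\delta')^{-m}\Psi\big)$.
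\end{proposition}

\begin{proof}
For $w\in S_\br$, let $\iota_w$ be the $Q$--linear map which sends $c_\br(X)\Phi_X$ to $c_\br(wX)\Phi_{wX}$ for all $X\in a+\BZ^N$. The products in \eqref{eqn:pieri} are unchanged when $X$ and $J$ are permuted simultaneously. Therefore $\iota_w$ commutes with invariant Laurent polynomials. This proves the first claim, because:
$$
\Sym(\psi)=\sum_{w\in S_\br}\iota_w\big(c_\br(a)\,y^{a+m\rho}\,\psi\big)
$$
Let $\Xi_w$ be the $w$--th summand of \eqref{eqn:yr}, including the prefactor. By Proposition \ref{prop:eigen}, we have $\Xi_1=c_\br(a)y^{a+m\rho}(\delta')^{-m}\Psi$. So it suffices to show that $\iota_w\Xi_1=\Xi_w$.

The homogeneous components of both sides are finite combinations of the series $Q^j\Phi_{wa+\nu}$ (for $\Xi_w$, apply the formula for $\Xi_1$ with $wa$ in place of $a$). In degree $z^a$, both equal $c_\br(wa)\Phi_{wa}$. Conjugating $\CH_m$ by the prefactor in \eqref{eqn:yr} gives a sum of two operators. The first multiplies $Q^j\Phi_X$ by $\frac12\sum X_s^2+pj$. The second is multiplication by a series of invariant Laurent polynomials of degrees $\bx^\bd\ne1$. Both commute with $\iota_w$.

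Hence $\iota_w\Xi_1-\Xi_w$ satisfies the eigenvalue equation with eigenvalue $\frac12\sum a_s^2$. A non-zero component of minimal degree would be an eigenvector of the first operator with this eigenvalue. By genericity, this forces $\nu=0$ and $j=0$. But the component of degree $z^a$ is zero, so the difference vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The analytic claims follow from Proposition \ref{prop:sym} and the properties of \eqref{eqn:ho}. By Propositions \ref{prop:geom}, \ref{prop:insert} and \ref{prop:pieri}:
$$
Z_\br=\prod_{i=1}^n\prod_{j>i}\left(1-\frac{z_j}{z_i}\right)^{-r_j(m+1)-r_ir_jm}\ev(\Psi)=\delta_\br^{-m-1}\ev\big((\delta')^{-m}\Psi\big)
$$
Together with \eqref{eqn:sym ev} and Proposition \ref{prop:sym}, this is \eqref{eqn:main}.
\end{proof}

\begin{remark}
Let $\br=(2)$ and $\alpha=a_1-a_2$. The coefficient of $Q$ in the double sum of \eqref{eqn:cal} is $(y_1+y_2)(y_1^{-1}+y_2^{-1})$. Applying \eqref{eqn:pieri} twice, one finds that the coefficient of $Q$ in the right-hand side of \eqref{eqn:main} is:
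\begin{multline*}
2(m+1)+\frac{m(m+1)}p\left[4-\sum_{\beta=\pm\alpha}\frac{(\beta-m)(\beta+1-m)}{\beta(\beta+1+p)}\right]\\=\frac{2(m+1)(m+p)}p\left[1+\frac{m(m+p+1)}{(p+1)^2-\alpha^2}\right]
\end{multline*}
This is indeed the integral of the Chern polynomial over $\CM_{(2),1}=\BC^2\times T^*\BP^1$.
\end{remark}

\section{Tautological classes and $K$--theory}

\subsection{}
For $j\ge1$, let $h_j$ be the diagonal operator on $\sF_i$ with eigenvalues $\sum_s[(a_s+\nu_s)^j-a_s^j]$, and give it level $j$. By \eqref{eqn:v}, the operator $\ch_j(\CV_i)$ is a rational linear combination of $h_1,\dots,h_{j+1}$. Write $S_j=S_j[1]$, where $X=a$ in \eqref{eqn:sek}. Proposition \ref{prop:sek} says that:
$$
\sum_{j\ge0}S_j\zeta^{-j}=\exp\left(\sum_{j\ge1}\frac{(-1)^{j-1}h_j}{j\zeta^j}\right)
$$
Let $\CA_i$ be the $\BQ[m,p^{\pm1}]$--algebra of operators on $\sF_i$ generated by the $S_j$ and the power sums $\pi_e=\sum u_s^e$ with $e>0$. It is graded, its homogeneous elements are increasing, and its degree 0 part consists of the polynomials in the $h_j$.

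We filter $\CA_i$ by level as follows. A power sum has level 0, a $b$--fold iterated commutator of $S_j$ with power sums has level $\le j-b$, and levels add under products. The level $\lv O$ bounds the order of $O$ as a differential operator, so operators of negative level vanish. Commuting with a power sum lowers the level by 1.

The same definitions make sense on $\CE_i$, where we allow all $e\in\BZ$ and write $h_j^{(i)}$ for the diagonal operators. These algebras and $Q$ generate a filtered algebra $\DD$ of operators on $\CE$.

\begin{proposition}\label{prop:coproduct}
If $O\in\CA_{i-1}$ is homogeneous of level $\le\ell$, then:
\begin{equation}\label{eqn:coproduct}
B_i\,O=\sum O'\,O''B_i,\qquad\lv O'+\lv O''\le\ell
\end{equation}
Here $O'\in\DD$ acts on the factor $\CE_i$, the operator $O''$ lies in $\CA_i$, both are homogeneous, and there are finitely many terms for each value of $\deg O''$.

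If $\deg O=0$, then the terms with $\deg O''=0$ are obtained from $O$ by the substitution $h_j\mapsto h_j^{(i)}+h_j$, and all other terms satisfy $\lv O'+\lv O''\le\ell-1$.
\end{proposition}

\begin{proof}
Let $A=\exp(\sum\kappa_e\pi_e)$ with formal coefficients $\kappa_e$. Then $D_s\log A$ depends only on the $s$--th variable, so \eqref{eqn:sek} gives:
$$
S[A]=A^{1+m}\,S[1]\,A^{-m}=A\cdot\exp\Big(m\sum\kappa_e\operatorname{ad}\pi_e\Big)S[1]
$$
Expand this in the $\kappa_e$. We conclude that for every polynomial $A$ in the power sums, the operator $S_j[A]-AS_j$ belongs to the algebra in question and has level $\le j-1$.

Split the variables of $\sF_{i-1}$ into $y=y_{I_i}$ and $u=(u_t)_{t>N_i}$. Then $\Delta(y,u)=\Delta(y)\Delta(u)\Pi$, where:
$$
\Pi=\prod_{s,t}\left(1-\frac{u_t}{y_s}\right)=\sum_\alpha A_\alpha(y)A'_\alpha(u)
$$
with $A_\alpha,A'_\alpha$ symmetric and homogeneous. The only term of degree 0 in $u$ is $1\cdot1$. Formula \eqref{eqn:sek} shows that $S[1]$ becomes $\Pi^{-1}\sum_\alpha S[A_\alpha]S[A'_\alpha]$, where the two operators act on $y$ and $u$ respectively. Therefore $S_j$ becomes $\sum_{j'+j''=j}S_{j'}\otimes S_{j''}$, plus terms of total level $\le j-1$ and of positive degree in $u$.

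This proves the Proposition for the $S_j$, and hence for their products. A power sum becomes $\pi_e(y)+\pi_e(u)$, so the general case follows by taking commutators and products.
\end{proof}

\subsection{}
For $O\in\CA_0$, put $\langle O\rangle=\Tr(BO)$. We have $\Theta\pi_e=Q^e\pi_e\Theta$ and $\Theta h_j=\theta(h_j)\Theta$, where $\theta$ is the level preserving automorphism:
$$
\theta(h_j)=\sum_{b=1}^j\binom jbp^{j-b}h_b
$$
Apply \eqref{eqn:coproduct} for $i=1,\dots,n$, and then use cyclicity. For homogeneous $O$, we get:
\begin{equation}\label{eqn:loop}
\langle O\rangle=\sum Q^{\deg O''}O'\langle O''\rangle
\end{equation}
with the same bounds on levels as in Proposition \ref{prop:coproduct}. If $\deg O=0$, then the terms with $\deg O''=0$ come from $h_j\mapsto h_j^y+\theta(h_j)$, where $h^y_j=\sum_ih^{(i)}_j$.

The coefficient of $\langle O''\rangle$ in \eqref{eqn:loop} has degree $z_1^{\deg O-\deg O''}\bx^{\mathbf e}$, where $\mathbf e\in\BN^n$ lists the degrees of the intermediate operators on $\sF_1,\dots,\sF_n$. There are finitely many terms for each $\mathbf e$. Relations of this shape may therefore be substituted into one another.

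\begin{proposition}\label{prop:reduce}
If $O\in\CA_0$ is homogeneous of level $\le\ell$, then $\langle O\rangle=D\Psi$, where $D$ is a series of elements of $\DD$ of level $\le2\ell$ and degrees $z_1^{\deg O}\bx^{\mathbf e}$, $\mathbf e\in\BN^n$.
\end{proposition}

\begin{proof}
We use induction on $\ell$. It is enough to find, for every such $O$, a relation of the shape described above:
\begin{equation}\label{eqn:step}
\langle O\rangle=D_0\Psi+\sum_{\deg O''>0}Q^{\deg O''}O'\langle O''\rangle,\qquad\lv D_0\le2\ell,\quad\lv O'+\lv O''\le\ell
\end{equation}
Indeed, substituting these relations into one another preserves both bounds, and after $M$ steps the remainder is divisible by $Q^M$.

Suppose first that $\deg O=0$. The case of a constant is trivial, so assume that $O$ is a combination of products of exactly $b\ge1$ of the $h_j$. The rule $h_j\leftrightarrow j\xi^{j-1}$ identifies such combinations with symmetric polynomials in $\xi_1,\dots,\xi_b$. The level becomes the polynomial degree plus $b$, and $\theta$ becomes translation of all variables by $p$. A symmetric polynomial is a polynomial in $\xi_1+\dots+\xi_b$ with translation invariant coefficients. Hence $O=\theta(\widetilde O)-\widetilde O$ for some $\widetilde O$ of level $\le\ell+1$, with coefficients in $\BQ[m,p^{\pm1}]$.

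Relation \eqref{eqn:loop} for $\widetilde O$ now reads:
$$
0=\langle O\rangle+\sum H'\langle H''\rangle+\sum_{\deg O''>0}Q^{\deg O''}O'\langle O''\rangle
$$
In the last sum, $\lv O'+\lv O''\le\ell$. In the middle sum, $H'$ is a non-constant monomial in the $h^y_j$, the operator $H''$ is diagonal, and $\lv H'+\lv H''\le\ell+1$. The operator $h^y_1$ measures total degree in $y$, so it annihilates $\langle H''\rangle$. We may thus discard $H'=h_1^y$. The remaining terms satisfy $\lv H''\le\ell-1$ and $\lv H'+2\lv H''\le2\ell$, and the induction hypothesis gives \eqref{eqn:step}.

If $\deg O>0$, apply \eqref{eqn:loop} to $O$, and use the case just proved on the terms with $\deg O''=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:desc}]
We may assume that $\varphi=\varphi_1\cdots\varphi_n$ as in Proposition \ref{prop:geom}. Expand each $G_i$ in powers of $z_i^{-1}$. The coefficients lie in $\CA_i$ and have level 0. Use \eqref{eqn:coproduct} to move all insertions to the left of $B$, and then apply Proposition \ref{prop:reduce}.

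By Proposition \ref{prop:pieri}, a factor $z_i^{\pm1}$ outside $\ev$ may be replaced by $r_i^{-1}\sum_{s\in I_i}y_s^{\pm1}$ inside it. In this way we absorb the powers of $z_i$ and the series $\delta_\br^{m+1}$. Writing $\Psi=(\delta')^m\cdot(\delta')^{-m}\Psi$, we obtain:
$$
\delta_\br^{m+1}Z_\br(\varphi)=\ev\big(D\cdot(\delta')^{-m}\Psi\big)
$$
where $D$ is a series of elements of $\DD$ of level $\le2\ell$ and degrees $\bx^\bd$.

On the $i$--th cluster, conjugating $\prod_{s\in I_i}(\zeta+a_s)\cdot S[1]$ by $y^{a+m\rho}$ gives the usual Sekiguchi operator, which does not involve $a$. It multiplies every $\Phi_{wX}$, and hence $F_X$, by $\prod_{s\in I_i}(\zeta+X_s)$. Together with Proposition \ref{prop:sym}, this shows that $\Sym\circ\,D=\DD_\varphi\circ\Sym$, where $\DD_\varphi=y^{a+m\rho}Dy^{-a-m\rho}$ is a series of cluster operators of order $\le2\ell$. Formula \eqref{eqn:desc} now follows from \eqref{eqn:sym ev} and Proposition \ref{prop:sym}.
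\end{proof}

\subsection{}\label{sub:k}
In $K$--theory, we treat $q,q^m,q^p,q^{a_1},\dots,q^{a_N}$ as independent variables and adjoin their square roots. The generating function is:
$$
Z^K_\br=\sum_{\bd\in\BN^n}\bx^\bd\,q^{\frac m2\dim\CM_{\br,\bd}}\sum_j(-q^{-m})^j\,\chi(\CM_{\br,\bd},\Omega^j)
$$
Put $[w]=q^{w/2}-q^{-w/2}$, and redefine $\sE[\sum n_wq^w]=\prod[w]^{n_w}$. Then localization gives $Z_\br^K=\sum\bx^\bd\,\sC[T]$. Redefine $f_X$ to be the Macdonald series, that is, the series with constant term 1 such that:
$$
\sum_sq^{X_s}\prod_{t<s}\frac{1-q^{-m}y_s/y_t}{1-y_s/y_t}\prod_{t>s}\frac{1-q^my_t/y_s}{1-y_t/y_s}\cdot f_X(\dots,qy_s,\dots)=f_X\sum_sq^{X_s}
$$
Define $P_\nu$, $\CE$ and $\ev$ as before, now taking \eqref{eqn:ratio} as the definition of $c(X+\nu)/c(X)$. Collision is replaced by the specialization $y^\circ_s=z_iq^{-m\rho_s}$ for $s\in I_i$, where $\rho_{s+N}=\rho_s$. Finally, with $(\xi;q)_\infty=\prod_{j\ge0}(1-q^j\xi)$, let:
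$$
\gamma_r(\xi)=\frac{(q^{1+(r+1)m/2}\xi;q)_\infty}{(q^{-(r+1)m/2}\xi;q)_\infty},\qquad\Pi_\br=\prod_{i=1}^n\prod_{t>N_i}\gamma_{r_i}\left(\frac{y^\circ_t}{z_i}\right)
$$
regarded as power series.

\begin{theorem}\label{thm:k}
Let $\Psi^K=Z^K_{(1,\dots,1)}/\Pi_{(1,\dots,1)}$, written in the variables $y_1,\dots,y_N,Q$. For every composition $\br$, the homogeneous components of $\Psi^K$ lie in $\CE$, and:
$$
Z^K_\br=\Pi_\br\cdot\ev(\Psi^K)
$$
\end{theorem}

\begin{proof}
The new series $f_X$ is translation invariant and compatible with setting $y_l=0$. Its denominators are products of sums $\sum_sq^{X_s}(q^{\beta_s}-1)$ with $0\ne\beta\in\BZ^l$. These remain non-zero for $X_s\in a_s+\BZ$, because the $q^{a_s}$, $s>0$, are linearly independent over $\BQ(q)$.

In Subsection \ref{sub:k proof} we show that Propositions \ref{prop:pieri} and \ref{prop:branch} hold with three changes. The linear factors $w$ in \eqref{eqn:pieri} become $[w]$, the value $g(z,\dots,z)$ becomes $g(zq^{-m\rho})$, and the prefactor in \eqref{eqn:collide} becomes $\prod_t\gamma_r(u_t/z)$.

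Subsection \ref{sub:trace} and Propositions \ref{prop:insert} and \ref{prop:geom} use no other properties of $f_X$. They therefore hold with $G_i=\prod_t\gamma_{r_i}(u_t/z_i)$, and give $Z^K_\br=\Pi_\br\ev(\Tr B)$ for all $\br$. The series $\Tr B$ does not depend on $\br$, and the case $\br=(1,\dots,1)$ identifies it with $\Psi^K$.
\end{proof}

\section{The proof of the branching relations}\label{sec:branching}

\subsection{}
Put $k=-m$. Let $\mathsf P_\lambda$ be the monic Jack polynomial with parameter $\alpha=1/k$, in the notation of \cite[VI.10]{M}. For a partition $\lambda$ with at most $l$ parts, consider the specialization:
\begin{equation}\label{eqn:special}
X=X^0+\lambda,\qquad X^0_s=-ks
\end{equation}
No expression \eqref{eqn:denominators} vanishes there, since its coefficient of $k$ is non-zero. Equation \eqref{eqn:hc} becomes the Sutherland equation, so $y^\lambda P_\nu(y|X)=\mathsf P_{\lambda+\nu}(y)$ whenever $\lambda+\nu$ is a partition. The evaluation formula for Jack polynomials reads $\mathsf P_\lambda(1,\dots,1)=c(X^0)/c(X^0+\lambda)$. Hence, for such $\nu$:
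\begin{equation}\label{eqn:ev jack}
\ev P_\nu(y|X)=\frac{\mathsf P_{\lambda+\nu}(z,\dots,z)}{\mathsf P_\lambda(z,\dots,z)}
\end{equation}
Each coefficient in the expansions which we need to compute is a rational function of $X$ that is regular at \eqref{eqn:special}. By uniqueness of expansions, it specializes to the corresponding coefficient for Jack polynomials. The points \eqref{eqn:special} for which $\lambda_l$ and all $\lambda_s-\lambda_{s+1}$ exceed a given bound are Zariski dense. So it suffices to verify each coefficient at such points.

\begin{proof}[Proof of Propositions \ref{prop:pieri} and \ref{prop:sek}]
At \eqref{eqn:special}, formula \eqref{eqn:pieri} is the Pieri rule for the polynomials $\mathsf P_\lambda/\mathsf P_\lambda(1,\dots,1)$ (\cite[VI.6, VI.10]{M}). Setting all variables equal to 1 shows that the products in \eqref{eqn:pieri} add up to $e_j(1,\dots,1)$. The last sentence of Proposition \ref{prop:pieri} follows, since we may replace $X$ by $X+\nu$, and since $e_l$ acts invertibly by shifting $\nu$.

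For Proposition \ref{prop:sek}, clear denominators and conjugate by $y^\nu$ to reduce to $\nu=0$. At \eqref{eqn:special}, the claim is the Sekiguchi-Debiard equation (\cite[VI.3, VI.4, Examples]{M}):
$$
\frac1\Delta\sum_{w\in S_l}\operatorname{sgn}(w)\prod_sy_s^{s-w(s)}\prod_s\big(\zeta+D_s-kw(s)\big)\cdot\mathsf P_\lambda=\prod_s(\zeta+\lambda_s-ks)\cdot\mathsf P_\lambda
$$
because $\Delta=\sum_w\operatorname{sgn}(w)\prod_sy_s^{s-w(s)}$.
\end{proof}

\subsection{}
For a box $\square=(i,j)$ and a partition $\lambda$, let $a_\lambda(\square)=\lambda_i-j$ and $l_\lambda(\square)=\lambda'_j-i$, which may be negative. We use the following form of the Carlsson-Okounkov formula. The coefficient of $\mathsf P_\mu(u)$ in:
\begin{equation}\label{eqn:co left}
\prod_t(1-u_t)^{(r+1)k-1}\cdot\mathsf P_\lambda(\underbrace{1,\dots,1}_r,u)
\end{equation}
is equal to:
\begin{equation}\label{eqn:co}
\prod_{\square\in\lambda}\frac{a_\lambda+k(l_\mu+1)+kr}{a_\lambda+k(l_\lambda+1)}\prod_{\square\in\mu}\frac{a_\mu+1+kl_\lambda-kr}{a_\mu+1+kl_\mu}
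\end{equation}
This is the Corollary in \cite[\S2.2]{CO}, with $\theta=k$ and with their mass parameter equal to $(r+1)k-1$, after replacing $u$ by $-u$ and passing to monic polynomials.

\begin{proof}[Proof of Proposition \ref{prop:branch}]
Expand $f_X(y,u)$ in the products $P_\beta(y|X_{\le r})P_\e(u|X_{>r})$, where $|\beta|+|\e|=0$. A non-zero product $\mathsf P_\kappa(y_1,\dots,y_r)\mathsf P_\mu(u)$ occurs in $\mathsf P_\lambda(y,u)$ only if $\kappa\subset\lambda$ and $\mu_s\ge\lambda_{s+r}$ for all $s$ (\cite[VI.7]{M}). By density, the only terms in our expansion are those with $\beta\le0$ and $\e\ge0$. There are finitely many such $\beta$ for each $\e$, which proves \eqref{eqn:branch}.

By \eqref{eqn:pieri}, the left-hand side of \eqref{eqn:collide} also involves only $\e\ge0$. We may set $z=1$ by homogeneity. Fix $\e$, specialize as in \eqref{eqn:special} with large gaps, and let $\mu_s=\lambda_{s+r}+\e_{s+r}$. Thus $X'_s=\mu_{s-r}-ks$. In view of \eqref{eqn:ev jack} and \eqref{eqn:ratio}, we must show that \eqref{eqn:co} equals:
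\begin{equation}\label{eqn:want}
\sC\big[\tau(X,X')-\sigma(X_{\le r})+\sigma(X^0_{\le r})\big]
\end{equation}
The product \eqref{eqn:co} is $\sE[R-R_1-R_2]$, where:
\begin{gather*}
R=q^{kr}\left(\sum_{\square\in\lambda}q^{a_\lambda+k(l_\mu+1)}+\sum_{\square\in\mu}q^{-a_\mu-1-kl_\lambda}\right)\\
R_1=\sum_{\square\in\lambda}q^{a_\lambda+k(l_\lambda+1)},\qquad R_2=\sum_{\square\in\mu}q^{-a_\mu-1-kl_\mu}
\end{gather*}
Put $\omega=q^{-kl}$. The standard formula for the character of the Ext bundle on the Hilbert scheme (\cite[\S3]{CO}), written in terms of rows, is:
$$
R=\frac{\big((q^k-1)\sX+\omega\big)\big((q^k-1)\sX'+\omega\big)^*-q^{kr}}{(q-1)(1-q^{-k})}
$$
Grouping the boxes in each row by leg length gives:
$$
\sum_{\square\in\lambda}q^{a_\lambda+kl_\lambda}=\sum_{s\le t\le l}q^{k(t-s)}\,\frac{q^{\lambda_s-\lambda_{t+1}}-q^{\lambda_s-\lambda_t}}{q-1}
$$
and likewise for $\mu$. Write $\equiv$ for equality up to terms which do not depend on $\lambda$ and $\mu$. The last two formulas yield:
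\begin{align*}
(q-1)R&\equiv(1-q^k)\,\sX(\sX')^*+q^k\omega^{-1}\sX-\omega(\sX')^*\\
(q-1)R_1&\equiv(1-q^k)\sum_{s<t}q^{X_s-X_t}+q^k\omega^{-1}\sX\\
(q-1)R_2&\equiv(1-q^k)\sum_{r<s<t}q^{X'_t-X'_s}-\omega(\sX')^*
\end{align*}
The terms containing $\omega$ cancel in $R-R_1-R_2$. Taking duals and comparing with \eqref{eqn:tau 2}, we obtain:
$$
(R-R_1-R_2)^*\equiv(q^m-1)\big[\tau(X,X')-\sigma(X_{\le r})+\sigma(X^0_{\le r})\big]
$$
Both sides vanish for $\lambda=\mu=\varnothing$, so they are equal. The right-hand side has no zero weight. Indeed, its only weights which do not involve $m$ come from the second sum in \eqref{eqn:tau} with $t\in\{s,s+1\}$, and these are positive integers. Finally, $\sE[A]=\sE[A^*]$ for a character $A$ of rank 0. Hence \eqref{eqn:co} equals \eqref{eqn:want}.
\end{proof}

\subsection{}\label{sub:k proof}
For the statements used in Subsection \ref{sub:k}, let $\mathsf P_\lambda$ be the Macdonald polynomial with parameters $(q,q^k)$. The denominators $\sum_sq^{X_s}(q^{\beta_s}-1)$ do not vanish at \eqref{eqn:special}, because their summands involve distinct powers of $q^k$. The corresponding points $(q^{X_s})$ are again Zariski dense.

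The evaluation formula becomes $\mathsf P_\lambda(q^{k\rho})=c(X^0)/c(X^0+\lambda)$. The Pieri rule for the polynomials $\mathsf P_\lambda/\mathsf P_\lambda(q^{k\rho})$ is the Jack rule with every linear factor $w$ replaced by $[w]$ (\cite[VI.6]{M}). The support conditions of \cite[VI.7]{M} are unchanged.

The analogue of \eqref{eqn:co} is the theorem of Carlsson, Nekrasov and Okounkov (\cite{CNO}). In our normalization, it states that the coefficient of $\mathsf P_\mu(u)$ in:
$$
\prod_t\gamma_r(u_t)\cdot\mathsf P_\lambda\big(q^{k(r-1)/2},q^{k(r-3)/2},\dots,q^{k(1-r)/2},u\big)
$$
is \eqref{eqn:co} with every linear factor $w$ replaced by $[w]$. The rest of the proof of Proposition \ref{prop:branch} is an identity of characters, and it only uses that $\sE$ is multiplicative and that $[-w]=-[w]$. Thus the proofs of Propositions \ref{prop:pieri} and \ref{prop:branch} give the versions required in Theorem \ref{thm:k}.

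\end{document}
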